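\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\title{A short proof of the localisability of\\
multistable Ferguson - Klass - LePage series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newcommand\R{{\bf R}}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\renewcommand{\Box}{\mbox{\rule{1ex}{1ex}}}

\begin{document}

\maketitle

\begin{abstract}
\noindent Multistable processes are tangent at each time to a stable process whose index changes with that time. Le Gu\'evel and L\'evy V\'ehel built such processes from Ferguson - Klass - LePage series, and proved that they are localisable under four conditions on the kernel. We give a short proof of their theorem under the same conditions. It consists of Chebyshev's inequality for a series with random signs, one pointwise bound on a derivative, and one explicit integral. The same proof covers $\sigma$-finite control measures, and shows that the fifth condition required so far in that case can be dropped.
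\end{abstract}

\section{Introduction}

This note is concerned with the local form of the processes obtained by letting the stability index vary with time in the Ferguson - Klass - LePage series of a stable process. These {\it multistable} processes are models for signals whose jumps are more intense in some periods than in others. They were introduced by Falconer and L\'evy V\'ehel \cite{FLV} as sums over Poisson processes. The series construction is due to Le Gu\'evel and L\'evy V\'ehel \cite{LGLV}, and our aim is to give a simple proof of their main theorem.

\medskip

Following \cite{Fal1,Fal2}, call a process $Y$ {\it localisable} at $u$, with exponent $h$ and {\it local form} $Y'_u$, if $Y'_u$ is non-trivial and
\[
\frac{Y(u+\rho\tau)-Y(u)}{\rho^{h}} \longrightarrow Y'_u(\tau) \qquad (\rho\downarrow 0)
\]
in finite dimensional distributions, as processes in $\tau$. In \cite{FLV,LGLV}, $Y$ is the diagonal $Y(t)=X(t,t)$ of a random field such that $X(\cdot,w)$ is $\alpha(w)$-stable for each $w$. The theorem of \cite{LGLV} says that $Y$ inherits the local form of $X(\cdot,u)$ at $u$. The whole problem is to show that $X(v,v)-X(v,u)$ is negligible, in probability, compared with $|v-u|^h$.

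\medskip

The proof in \cite{LGLV} replaces the $i$-th Poisson arrival time by $i$ and then controls the error. This produces six random series, which are treated with the three-series theorem, a large deviation estimate, the Borel-Cantelli lemma and several truncations. Moment methods have been used when the kernel is more integrable. In \cite[Sections 8 and 9]{FLV}, the kernel belongs to two fixed Lebesgue spaces whose exponents lie on either side of the range of $\alpha$. In \cite{LGLV2}, the six series are bounded with the von Bahr - Esseen inequality, assuming that the integrands in (C2) and (C3) below remain integrable when raised to a power $1+\delta$. Bierm\'e and Lacaux \cite[Theorem 4.2]{BL} obtain a modulus of continuity from moments of an order larger than all the values of $\alpha$. The theorem of \cite{LGLV} assumes only a logarithmic margin of integrability, which implies none of these hypotheses.\footnote{For \cite{FLV,LGLV,LGLV2}, section numbers, hypotheses and descriptions of proofs refer to the arXiv versions.}

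\medskip

Our proof leaves the series in one piece. It rests on the observation that the derivative in $w$ of the general term, a function of an arrival time $y$ and a mark $x$, is bounded by a fixed function of the {\it single ratio} $H(x)/y$, with $H$ integrable. Integration in $y$ then gives a quantity that is linear in $H(x)$, whatever the exponents involved. No higher moment of the kernel appears, and there are no cases to distinguish.

The other ingredients are known. The first step below is the classical estimate for symmetric Poisson sums (see \cite[Chapter 12]{Kal}). Conditioning a LePage series on its arrival times and marks is a standard device \cite{MP}, applied to multistable fields in \cite{BL}. The use of the mean value theorem is common to \cite{FLV} and \cite{LGLV}. Absorbing a logarithm between two powers, and the final passage from $X(\cdot,u)$ to $Y$, both come from \cite{FLV}. We prove what we need of these facts, so that no result of those papers is assumed.

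\medskip

Section \ref{notations} fixes the notations. Section \ref{finite} contains the theorem and its proof for a finite measure space, and section \ref{sigfinite} the extension to a $\sigma$-finite one. Section \ref{example} gives a kernel that satisfies the hypotheses but has no higher moment.

\section{Notations}\label{notations}

Throughout, $(E,{\cal E},m)$ is a $\sigma$-finite measure space with $m\neq0$. The functions $\alpha:\R\to[c,d]\subset(0,2)$ and $b:\R\to\R$ are of class $C^1$. The {\it kernel} is a family of measurable functions $f(t,w,\cdot):E\to\R$ such that
\begin{equation}\label{kernel}
\int_E |f(t,w,x)|^{\alpha(w)}\,m(dx)<\infty \qquad\mbox{for all } (t,w)\in\R^2 .
\end{equation}
We are given three mutually independent sequences:
\begin{itemize}
\item $(\Gamma_i)_{i\geq1}$, the arrival times of a Poisson process of rate one;
\item $(V_i)_{i\geq1}$, i.i.d.\ points of $E$, whose law $\hat m$ is specified in each theorem;
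\item $(\gamma_i)_{i\geq1}$, i.i.d.\ signs, equal to $\pm1$ with probability $1/2$ each.
\end{itemize}
For $0<\beta<2$, let
\[
C_\beta=\Big(\int_0^\infty x^{-\beta}\sin x\,dx\Big)^{-1}=\frac{2}{\pi}\,\Gamma(\beta)\sin\frac{\pi\beta}{2}.
\]
This is a positive smooth function of $\beta$, so $a(w):=b(w)C_{\alpha(w)}^{1/\alpha(w)}$ is $C^1$ on $\R$. We write $x\wedge y$ for $\min(x,y)$, and set $0\log0=0$. The only integral to be computed is
\begin{equation}\label{integral}
\int_0^\infty 1\wedge\Big(\frac{A}{y}\Big)^{2/\beta}dy
= A+\frac{A}{2/\beta-1}=\frac{2A}{2-\beta}\qquad (A\geq0,\ 0<\beta<2),
\end{equation}
which is obtained by splitting the range at $y=A$.

\section{Localisability in the finite measure space case}\label{finite}

The following is the main theorem of \cite{LGLV}.

\begin{theo}\label{main}
Suppose that $m(E)<\infty$, take $\hat m=m/m(E)$, and set
\begin{equation}\label{field}
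X(t,w)=b(w)\,m(E)^{1/\alpha(w)}\,C_{\alpha(w)}^{1/\alpha(w)}\sum_{i=1}^\infty\gamma_i\,\Gamma_i^{-1/\alpha(w)}f(t,w,V_i).
\end{equation}
Let $X(\cdot,u)$ be localisable at $u$, with exponent $h\in(0,1)$ and local form $X'_u(\cdot,u)$. Suppose that the following hold on some interval $U=(u-\varepsilon,u+\varepsilon)$:
\begin{itemize}
\item (C1) For each $t\in U$ and almost all $x\in E$, the map $w\mapsto f(t,w,x)$ is differentiable on $U$, with derivative $f'(t,w,x)$.
\item (C2) $\displaystyle\ \sup_{t\in U}\int_E\sup_{w\in U}|f(t,w,x)|^{\alpha(w)}\,m(dx)<\infty$.
\item (C3) $\displaystyle\ \sup_{t\in U}\int_E\sup_{w\in U}|f'(t,w,x)|^{\alpha(w)}\,m(dx)<\infty$.
\item (C4) $\displaystyle\ \sup_{t\in U}\int_E\sup_{w\in U}\big|f(t,w,x)\log|f(t,w,x)|\big|^{\alpha(w)}\,m(dx)<\infty$.
\end{itemize}
Then the diagonal $Y(t)=X(t,t)$ is localisable at $u$ with the same exponent $h$, and $Y'_u=X'_u(\cdot,u)$.
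\end{theo}

Remark: in \cite{LGLV}, the integrals are taken against $\hat m$ and each condition has its own $\varepsilon$; this is clearly equivalent. If the suprema over $w$ are not known to be measurable, one may read the integrals as upper integrals and replace $H$ below by a measurable majorant.

\medskip

\noindent{\it Proof}

\medskip

Put $T_i=\Gamma_i/m(E)$. For a measurable $g:(0,\infty)\times E\to\R$, write $S(g)=\sum_{i\geq1}\gamma_i\,g(T_i,V_i)$. Then
\begin{equation}\label{rewrite}
X(t,w)=S(g_{t,w}),\qquad\mbox{where}\quad g_{t,w}(y,x)=a(w)\,y^{-1/\alpha(w)}f(t,w,x).
\end{equation}
The densities $e^{-z}z^{i-1}/(i-1)!$ of the $\Gamma_i$ add up to $1$ on $(0,\infty)$. By Tonelli's theorem and the substitution $z=m(E)y$, every measurable $\varphi\geq0$ therefore satisfies Campbell's formula
\begin{equation}\label{campbell}
\E\sum_{i=1}^\infty\varphi(T_i,V_i)=\int_E\int_0^\infty\varphi(y,x)\,dy\,m(dx).
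\end{equation}

\medskip

{\bf First step: a tail bound for $S(g)$.}

\smallskip

We claim that, whenever the integral $I(g)$ below is finite, $S(g)$ converges almost surely and
\begin{equation}\label{cheb}
\P(|S(g)|\geq1)\ \leq\ I(g):=\int_E\int_0^\infty 1\wedge g(y,x)^2\,dy\,m(dx).
\end{equation}
Let $\xi_i=g(T_i,V_i)$. By (\ref{campbell}), $\E\sum_i(1\wedge\xi_i^2)=I(g)<\infty$, so $\sum_i\xi_i^2<\infty$ almost surely. Conditionally on the sequence $\xi=(\xi_i)$, the terms $\gamma_i\xi_i$ are independent and centred, with summable variances $\xi_i^2$. Their series thus converges almost surely, and Chebyshev's inequality gives
\[
\P\big(|S(g)|\geq1\,\big|\,\xi\big)\ \leq\ 1\wedge\sum_i\xi_i^2\ \leq\ \sum_i(1\wedge\xi_i^2).
\]
Taking expectations proves the claim. In particular, $X(t,w)$ is well defined for all $(t,w)$, since $I(g_{t,w})<\infty$ by (\ref{kernel}) and (\ref{integral}).

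\medskip

{\bf Second step: a bound on the derivative of $g_{t,w}$.}

\smallskip

Fix $p\in(0,c)$ and $q\in(d,2)$, and let $\psi(s)=\max(s^{1/p},s^{1/q})$, an increasing function of $s\geq0$. There is a constant $K_1$ such that
\begin{equation}\label{psi}
s^{1/\beta}+s^{1/\beta}|\log s|\leq K_1\psi(s)\qquad(s\geq0,\ c\leq\beta\leq d),
\end{equation}
because $1/\beta\leq1/c<1/p$ (for $s\geq1$) and $1/\beta\geq1/d>1/q$ (for $s\leq1$).

Fix $t\in U$. Abbreviate $f(t,w,x)$, $f'(t,w,x)$, $a(w)$ and $\alpha(w)$ to $f$, $f'$, $a$ and $\alpha$, and set
\[
H(x)=\sup_{w\in U}\ \max\Big(|f|,\ |f'|,\ \big|f\log|f|\big|\Big)^{\alpha}.
\]
By (C2), (C3) and (C4), $\int_EH\,dm\leq M$ for a finite $M$ that does not depend on $t$. Discarding a null set of $x$, we may assume that $H(x)<\infty$ and that $f$ is differentiable in $w\in U$. Then
\[
\partial_wg_{t,w}(y,x)=y^{-1/\alpha}\Big(a'f+af'+\frac{a\alpha'}{\alpha^2}\,f\log y\Big).
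\]
Put $s=|f|^\alpha/y$. We have $s\leq H(x)/y$, $\ y^{-1/\alpha}|f|=s^{1/\alpha}$, and
\[
f\log y=\alpha f\log|f|-f\log s
\]
(all three terms vanish if $f=0$). Since $a$, $a'$, $\alpha'$ and $1/\alpha$ are bounded on $U$, there is a constant $K_2$, depending only on these bounds, such that
\begin{align*}
|\partial_wg_{t,w}(y,x)|
&\leq K_2\Big[\,y^{-1/\alpha}\big(|f|+|f'|+\big|f\log|f|\big|\big)+s^{1/\alpha}|\log s|\,\Big]\\
&\leq K_2\Big[\,3\big(H(x)/y\big)^{1/\alpha}+K_1\psi(s)\,\Big]\\
&\leq 4K_1K_2\,\psi\big(H(x)/y\big).
\end{align*}
Here we have used the definition of $H$, inequality (\ref{psi}) and the monotonicity of $\psi$. With $K=4K_1K_2$, the mean value theorem gives, for all $v,w\in U$ and $y>0$,
\begin{equation}\label{envelope}
|g_{t,v}(y,x)-g_{t,w}(y,x)|\leq K|v-w|\,\psi\big(H(x)/y\big).
\end{equation}

\medskip

{\bf Third step: conclusion.}

\smallskip

Let $\lambda>0$, $g=(g_{t,v}-g_{t,w})/\lambda$ and $\theta=K|v-w|/\lambda$. By (\ref{envelope}),
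\[
1\wedge g(y,x)^2\ \leq\ \bigg[1\wedge\Big(\frac{\theta^pH(x)}{y}\Big)^{2/p}\bigg]+\bigg[1\wedge\Big(\frac{\theta^qH(x)}{y}\Big)^{2/q}\bigg].
\]
Integrate in $y$ using (\ref{integral}), and then in $x$. Inequality (\ref{cheb}) yields, for all $t,v,w\in U$,
\begin{equation}\label{tail}
\P\big(|X(t,v)-X(t,w)|\geq\lambda\big)\ \leq\ 2M\Big(\frac{\theta^p}{2-p}+\frac{\theta^q}{2-q}\Big).
\end{equation}

Now fix $\tau\in\R$ and let $v=u+\rho\tau$, which lies in $U$ for small $\rho$. We have
\[
\frac{Y(v)-Y(u)}{\rho^h}=\frac{X(v,v)-X(v,u)}{\rho^h}+\frac{X(v,u)-X(u,u)}{\rho^h}.
\]
Given $\delta>0$, apply (\ref{tail}) with $t=v$, $w=u$ and $\lambda=\delta\rho^h$. As $h<1$, the number $\theta=K|\tau|\rho^{1-h}/\delta$ tends to $0$ with $\rho$. Hence the first term on the right tends to $0$ in probability for each $\tau$. By hypothesis, the second term tends to $X'_u(\tau,u)$ in finite dimensional distributions. Slutsky's lemma, applied to finitely many values of $\tau$ at a time, gives the theorem. \Box

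\medskip

Remark: let $0<\eta<c$ and choose $p\in(\eta,c)$. By (\ref{tail}), the tail at $z$ of $|X(t,v)-X(t,w)|/|v-w|$ is $O(z^{-p})$ as $z\to\infty$, uniformly in $t$ and $v\neq w$. Thus (C1)--(C4) also give
\[
\E|X(t,v)-X(t,w)|^\eta\leq K_\eta|v-w|^\eta\qquad(t,v,w\in U).
\]
A tail bound of the type (\ref{tail}), with the sharper exponents $c$ and $d$ and logarithmic factors, is proved in \cite{LGLV2} under the stronger hypotheses described in the introduction.

\section{Localisability in the $\sigma$-finite measure space case}\label{sigfinite}

An infinite measure $m$ cannot be normalized, and the $V_i$ are then drawn from a probability measure with density $1/r$ with respect to $m$. In \cite[Section 4]{LGLV}, the resulting weight $r^{1/\alpha(w)}$ is made part of the kernel. This leads to a fifth condition, called (Cs5) there:
\[
\sup_{t\in U}\int_E\sup_{w\in U}|f(t,w,x)\log r(x)|^{\alpha(w)}\,m(dx)<\infty .
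\]
If the weight is made part of the arrival times instead, no such condition is needed.

\begin{theo}\label{main2}
Let $m$ be $\sigma$-finite, and let $r:E\to(0,\infty)$ be a measurable function for which $\hat m(dx)=m(dx)/r(x)$ has total mass one. Set
\begin{equation}\label{field2}
X(t,w)=b(w)\,C_{\alpha(w)}^{1/\alpha(w)}\sum_{i=1}^\infty\gamma_i\,\Gamma_i^{-1/\alpha(w)}\,r(V_i)^{1/\alpha(w)}f(t,w,V_i).
\end{equation}
If $X(\cdot,u)$ is localisable at $u$ with exponent $h\in(0,1)$, and if (C1)--(C4) hold, then $Y(t)=X(t,t)$ is localisable at $u$ with exponent $h$, and $Y'_u=X'_u(\cdot,u)$.
\end{theo}

Remark: it is natural that $r$ should play no role, since the finite dimensional distributions of $Y$ do not depend on it \cite[Section 6]{LGLV}.

\medskip

\noindent{\it Proof}

\medskip

Put $T_i=\Gamma_i/r(V_i)$. Then (\ref{field2}) takes the form (\ref{rewrite}), and the signs are still independent of the sequence $(T_i,V_i)_{i\geq1}$. Formula (\ref{campbell}) also holds, by the substitution $z=r(x)y$:
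\[
\E\sum_{i=1}^\infty\varphi(T_i,V_i)=\int_E\int_0^\infty\varphi\Big(\frac{z}{r(x)},x\Big)\,dz\,\frac{m(dx)}{r(x)}=\int_E\int_0^\infty\varphi(y,x)\,dy\,m(dx).
\]
The three steps of the proof of Theorem \ref{main} use nothing else about the $T_i$, and do not use the finiteness of $m$. They therefore apply unchanged. \Box

\section{An example of a localisable process}\label{example}

The following weighted multistable L\'evy motion shows that (C1)--(C4) do not imply the moment conditions discussed in the introduction.

Let $E=(0,1)$ with Lebesgue measure, $b\equiv1$, $[c,d]\subset(1,2)$ and $u\in(0,1)$. Put
\[
\ell(x)=1-\log x,\qquad F(x)=\frac{1}{x\,\ell(x)^4},\qquad f(t,w,x)=F(x)^{1/\alpha(w)}\,{\bf 1}_{\{x\leq t\}}.
\]
Condition (C1) is clear. Since $\ell\geq1$ and $|\log F|\leq4\ell$, each of $|f|$, $|f'|$ and $|f\log|f||$ is at most a constant times $\ell F^{1/\alpha(w)}$ for $w\in U$. As $\alpha<2$, the integrands in (C2), (C3) and (C4) are at most a constant times $\ell^2F$, and $\int_0^1\ell^2F\,dx=1$. All four conditions thus hold.

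To identify $X(\cdot,u)$, we use the series representation of stable integrals \cite[Theorem 3.10.1]{ST}. In the present setting it states that, for $0<\beta<2$ and $k\in L^\beta(0,1)$, the variable $C_\beta^{1/\beta}\sum_i\gamma_i\Gamma_i^{-1/\beta}k(V_i)$ is symmetric $\beta$-stable with scale $\|k\|_\beta$. Applied to linear combinations of the $f(t,u,\cdot)$, it shows that $X(\cdot,u)$ has independent symmetric $\alpha(u)$-stable increments, with scale $(\int_t^{t'}F\,dx)^{1/\alpha(u)}$ over $(t,t']\subset(0,1)$. Since $F$ is continuous at $u$, the process $X(\cdot,u)$ is localisable at $u$ with exponent $1/\alpha(u)<1$ and local form $F(u)^{1/\alpha(u)}L_{\alpha(u)}$, where $L_\beta$ denotes symmetric $\beta$-stable L\'evy motion on $\R$. By Theorem \ref{main}, the same is true of $Y$.

However, for every $t>0$ and every $\beta>\alpha(w)$,
\[
\int_0^1|f(t,w,x)|^\beta\,dx=\int_0^{t\wedge1}F(x)^{\beta/\alpha(w)}\,dx=\infty .
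\]
This kernel therefore satisfies none of the integrability assumptions quoted above from \cite{FLV}, \cite{LGLV2} and \cite{BL}.

\begin{thebibliography}{9}

\bibitem{BL} H. Bierm\'e and C. Lacaux. Modulus of continuity of some conditionally sub-Gaussian fields, application to stable random fields. {\it Bernoulli} {\bf 21} (2015), 1719--1759. arXiv:1507.07669.

\bibitem{Fal1} K.J. Falconer. Tangent fields and the local structure of random fields. {\it J. Theoret. Probab.} {\bf 15} (2002), 731--750.

\bibitem{Fal2} K.J. Falconer. The local structure of random processes. {\it J. London Math. Soc. (2)} {\bf 67} (2003), 657--672.

\bibitem{FLV} K.J. Falconer and J. L\'evy V\'ehel. Multifractional, multistable, and other processes with prescribed local form. {\it J. Theoret. Probab.} {\bf 22} (2009), 375--401. arXiv:0802.0645.

\bibitem{Kal} O. Kallenberg. {\it Foundations of Modern Probability}, second edition. Springer, 2002.

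\bibitem{LGLV} R. Le Gu\'evel and J. L\'evy V\'ehel. A Ferguson - Klass - LePage series representation of multistable multifractional motions and related processes. {\it Bernoulli} {\bf 18} (2012), 1099--1127. arXiv:0906.5042.

\bibitem{LGLV2} R. Le Gu\'evel and J. L\'evy V\'ehel. Incremental moments and H\"older exponents of multifractional multistable processes. {\it ESAIM Probab. Stat.} {\bf 17} (2013), 135--178. arXiv:1001.3130.

\bibitem{MP} M.B. Marcus and G. Pisier. Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes. {\it Acta Math.} {\bf 152} (1984), 245--301.

\bibitem{ST} G. Samorodnitsky and M.S. Taqqu. {\it Stable Non-Gaussian Random Processes}. Chapman and Hall, 1994.

\end{thebibliography}

\end{document}
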